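\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Landing of rays at the singular value\\ for recurrent exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{We prove an analogue of the dynamical part of Yoccoz's theorem for exponential maps $e^z+c$ whose combinatorics satisfies a Diophantine condition. The singular value is the landing point of a dynamic ray, and the nest of puzzle pieces around it shrinks to this point together with the rays landing there. The singular orbit may be persistently recurrent, and no bound on its size is assumed. For the same maps, every point with bounded orbit is accessible.}
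\end{abstract}

\section{Introduction}

Let $f(z)=e^z+c$ be an exponential map. Its only singular value is $c$. The escaping set
\[
I(f):=\{z\in\C:\ f^n(z)\to\infty\}
\]
is organized into curves called \emph{dynamic rays}, and a point is \emph{accessible} if some ray lands at it. Rays are the means by which symbolic dynamics reaches the rest of the Julia set, so a basic question is whether they reach the singular value.

For unicritical polynomials there is a very general answer. If the Julia set is connected, all cycles are repelling and the map is at most finitely renormalizable, then puzzle pieces shrink to points and every point of the Julia set is accessible. This is due to Yoccoz in degree two (see \cite{H}) and to Kahn and Lyubich in higher degree \cite{KL}. The hard case is that of a persistently recurrent critical point.

For exponential maps, a non-escaping singular value in the Julia set was shown to be accessible by Schleicher and Zimmer when its orbit is finite \cite{SZ2}, and by Benini and Lyubich when its orbit is bounded \cite{BL}. Benini and Rempe extended the landing theorems of \cite{BL} to all entire functions with bounded postsingular set \cite{BRe}. Benini constructed puzzles in the exponential family and proved rigidity for combinatorially non-recurrent parameters \cite{Be}. These results do not apply to recurrent exponential maps: an orbit can only come close to $c$ from far to the left, so a recurrent singular orbit is unbounded. We know of no accessibility theorem for recurrent singular values in the literature.

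The polynomial proofs do not carry over. Puzzle pieces are unbounded, so there are no annuli between them, and the return maps have infinite degree. Moreover, the conclusion cannot hold for all nests of pieces: Rempe showed that if the singular value is accessible, then some other rays fail to land \cite{Re2}.

To state our results, let $\Gamma$ be a finite union of cycles of periodic rays together with their landing points. We assume that these points are repelling and that the singular orbit avoids $\Gamma$. The components of $\C\setminus f^{-n}(\Gamma)$ are the \emph{puzzle pieces} of depth $n$, and $V_n$ is the one containing $c$.

\begin{defn}
The map $f$ has \emph{Diophantine combinatorics} if there are such a set $\Gamma$ and an integer $A$ so that, for every $n\ge1$, the points $c,f(c),\dots,f^n(c)$ lie in distinct puzzle pieces of depth $An$.
\end{defn}

This is a quantitative form of non-renormalizability with respect to the puzzle. Since $\Gamma$ is arbitrary, finitely many renormalizations are allowed. The condition is mild. Read the itinerary of $c$ through the pieces of depth zero as the digits of a real number; the condition holds unless this number is rational or Liouville. It also holds for aperiodic linearly recurrent itineraries, such as those of Fibonacci type, which are the standard models of persistent recurrence.

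\begin{thmA}
Let $f$ be an exponential map with non-escaping singular value and Diophantine combinatorics. Then at least one dynamic ray lands at $c$, and $\bigcap_n V_n$ consists exactly of $c$ and the rays landing at $c$.
\end{thmA}

Benini and Lyubich proved that hyperbolic sets are accessible when the singular orbit is bounded. Theorem A gives the following counterpart.

\begin{thmB}
Let $f$ be as in Theorem A. Then every point with bounded orbit is accessible.
\end{thmB}

The hypothesis can be checked on the address of a parameter ray (Proposition~\ref{realization}). In particular we obtain explicit recurrent examples. A sequence is \emph{linearly recurrent} if there is $C$ such that each of its subwords of length $n$ appears in each of its subwords of length $Cn$.

\begin{corC}
The wake of every hyperbolic component contains a parameter for which the singular value is recurrent and is the landing point of a ray with bounded, linearly recurrent address.
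\end{corC}

These results fall short of a complete exponential version of Yoccoz's theorem in two respects. We do not remove the Diophantine condition. We also do not prove the parameter statement, that the combinatorics determines $c$; this is part of the conjecture of Rempe and Schleicher on triviality of fibers \cite{RS}.

The proof works with hyperbolic distances instead of moduli of annuli. We show first that the hyperbolic ball of radius $n^\kappa$ about $c$ in $V_n$ shrinks to $c$, for any exponent $\kappa$. We then show that a point of $\bigcap V_n$ which does not outrun the singular orbit lies in such balls, unless the singular orbit grows so fast that a direct argument applies. The first step follows Kahn and Lyubich in exploiting many disjoint pieces along the singular orbit. Its analytic input is the fact that a puncture adds at most $2\pi$ to hyperbolic area. Ye recently used this fact to prove no-wandering-domain theorems \cite{Ye}, and Drach used hyperbolic area to reprove and generalize the Kahn--Lyubich Covering Lemma \cite{Dr}. The second step uses a version of the variation numbers of F\"orster and Schleicher \cite{FS} and a head-start argument in the spirit of \cite{RRRS}.

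Section~\ref{sec:rays} collects what we need about rays and puzzles. Section~\ref{sec:shrink} proves the shrinking of hyperbolic balls. In Sections~\ref{sec:im}--\ref{sec:dist} we estimate the orbits of points in $\bigcap V_n$. Theorems A and B are proved in Section~\ref{sec:proofs}, and Corollary C in Section~\ref{sec:wakes}.

For a point $x$ we write $x_j:=f^j(x)$; in particular $c_0=c$. The hyperbolic density of curvature $-1$ on an open set $U$ is $\rho_U$, and the hyperbolic distance is $d_U$. If $U$ is simply connected, then $\frac12\le\rho_U(x)\dist(x,\partial U)\le2$, and by Koebe's theorem
\begin{equation}\label{koebe}
d_U(x,y)\le R\quad\Longrightarrow\quad |x-y|\le C(R)\dist(x,\partial U).
\end{equation}
The disk of radius $r$ about $x$ is $D(x,r)$. The letter $C$ denotes constants depending only on $f$, $\Gamma$ and $A$, which may change from line to line.

\section{Dynamic rays and puzzles in the exponential family}\label{sec:rays}

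Let $F(t)=e^t-1$. An \emph{address} is a sequence $\s=s_0s_1\dots$ of integers with $|s_j|\le F^j(a)$ for some $a>0$. Its minimal potential is $t_\s:=\inf\{t>0: s_j/F^j(t)\to0\}$, and $\sigma$ denotes the shift. In the next theorem, parts (1) and (2) are from \cite{SZ1}, part (3) is from \cite[Propositions 4.6 and 4.7]{FS}, and for part (4) see \cite[Section 3]{Re2}.

\begin{thm}[Dynamic rays]\label{rays}
Suppose that $c$ does not lie on a ray. The rays $g_\s:(t_\s,\infty)\to I(f)$ are pairwise disjoint injective curves with the following properties.
\begin{enumerate}
\item[(1)] $f(g_\s(t))=g_{\sigma\s}(F(t))$. Moreover $g_\s(t)=t+2\pi i s_0+o(1)$ as $t\to\infty$, and $f^n(g_\s(t))=F^n(t)+2\pi i s_n+o(1)$ as $n\to\infty$.
\item[(2)] Every escaping point lies on a ray or is the landing point of a ray. If $|x_n|\ge F^n(t)$ and $|\Im x_n|\le e^{Cn}$ for some $t,C>0$ and all large $n$, then $x$ lies on a ray.
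\item[(3)] Each $g_\s$ is a regular $C^2$ curve, with $g_\s'(t)\to1$ and $g_\s''(t)=O(e^{-t/2})$ as $t\to\infty$.
\item[(4)] If $\s^n\to\s$ entrywise and $|s^n_j|\le F^j(a)$ for a fixed $a$, then $g_{\s^n}(t)\to g_\s(t)$ for all large $t$.
\end{enumerate}
\end{thm}

We call the singular orbit \emph{slow} if, for every $t>0$, we have $|c_n|\le F^n(t)$ for all large $n$. The numbers $a_n=|c_n|+|c|+2$ satisfy $a_{n+1}\le F(a_n)$. Hence $F^{-n}(a_n)$ is non-increasing, and the orbit is slow exactly when the limit is zero. In particular a non-escaping singular orbit is slow. If the singular orbit is slow, then $c$ does not lie on a ray. We will prove Theorems A and B for all slow singular orbits.

\medskip
\emph{Until the end of Section~\ref{sec:proofs}, $f$ has Diophantine combinatorics and $c$ does not lie on a ray.}
\medskip

Put $\Gamma_n=f^{-n}(\Gamma)$ and $\Omega=\C\setminus\Gamma$. For $x\notin\Gamma_n$, let $Y_n(x)$ be the piece of depth $n$ containing $x$. The singular values of $f^n$ are $c_0,\dots,c_{n-1}$, and they avoid $\Gamma$. So each component of $\Gamma_n$ consists of finitely many rays and their common landing point, and each compact set meets only finitely many components of $\Gamma_n$ and finitely many pieces of depth $n$. Pieces are simply connected, and a ray which meets a piece is contained in it. The map
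\[
f:Y_{n+1}(x)\to Y_n(x_1)
\]
is a conformal isomorphism unless $x_1\in V_n$. In that case $Y_{n+1}(x)=f^{-1}(V_n)$, and $f$ is a universal covering of $V_n\setminus\{c\}$.

We say that a piece \emph{touches} $\Gamma$ if its closure meets $\Gamma$. Let $r$ be the number of rays in $\Gamma$ and let $q$ be a common period. The rays cut small neighborhoods of the landing points into $r$ sectors in total, and $f^q$ preserves the germ of each sector. Near any point of $\Gamma$ the set $\Gamma_n$ coincides with $\Gamma$. Therefore a piece touches $\Gamma$ exactly when it contains the germ of a sector, and at most $r$ pieces of each depth do so.

\begin{lem}[Separation]\label{sep}
There is an integer $B\ge2$ such that, for all $n\ge1$, the pieces $Y_{Bn}(c_j)$ with $0\le j\le n$ are distinct and none of them touches $\Gamma$.
\end{lem}

\begin{proof}
Let $N=A(n+r)$. If $Y_{N+r}(c_j)$ touched $\Gamma$, so would the $r+1$ distinct pieces $Y_N(c_j),\dots,Y_N(c_{j+r})$. So we can take $B=A(1+r)+r$.
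\end{proof}

It follows that $\ov{V_{n+Bn}}\subset V_n$. Thus the \emph{singular fiber}
\[
X:=\bigcap_nV_n=\bigcap_n\ov{V_n}
\]
is closed.

The set $\Gamma$ lies in a horizontal half-strip extending to the right, so $|f'|$ is bounded below on $\Gamma$. An orbit in $\Gamma$ which has left a small neighborhood of the repelling landing points enters $\{\Re z>1\}$ within a bounded time and stays there. Hence there are $a>0$ and $\lambda>1$ with
\begin{equation}\label{expGamma}
|(f^n)'|\ge a\lambda^n\quad\text{on }\Gamma.
\end{equation}

\begin{lem}[Orbits following $\Gamma$]\label{follow}
There are $\eta\in(0,1)$ and $m_0$ with the following property. Suppose that $x\notin\Gamma_N$ is joined to a point $w\in\Gamma$ by an arc, and that every point $v$ of this arc satisfies $|v_j-w_j|\le\eta$ for $0\le j\le N+m_0$. Then $Y_N(x)$ touches $\Gamma$.
\end{lem}

\begin{proof}
Choose $m_0$ so that the addresses of the rays in $\Gamma$ are distinguished by their first $m_0$ entries. We claim that, for small $\eta$, if $w\in\Gamma$, $v\in\Gamma_1$ and $|v_j-w_j|\le\eta$ for $0\le j\le m_0$, then $v\in\Gamma$.

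If $\Re w$ is large, then $v_1$ and $w_1$ lie on the same ray by Theorem~\ref{rays}(1). So $v$ lies on a translate of the ray through $w$ by some $2\pi ik$, and $k=0$ because $|v-w|<1$. The remaining points $w$ form a compact set, which has positive distance from the closed set $\Gamma_1\setminus\Gamma$. This proves the claim.

Now let $v$ be the first point of the arc which lies in $\Gamma_N$. Applying the claim successively to $v_{N-1},\dots,v_0$ gives $v\in\Gamma$.
\end{proof}

We fix a union $\Delta$ of small disjoint disks centered at the landing points in $\Gamma$, whose boundaries avoid the singular orbit. If the disks are small enough, linearization and Lemma~\ref{follow} give
\begin{equation}\label{Delta}
x_0,\dots,x_{N+m_0}\in\Delta,\quad x\notin\Gamma_N\quad\Longrightarrow\quad Y_N(x)\text{ touches }\Gamma.
\end{equation}

\begin{lem}[Growth of disks]\label{blow}
All periodic points of $f$ are repelling, and $\dist(x,\Gamma_n)\to0$ for every $x\in\C$. Given $\delta,R>0$, there is $n_0$ such that, whenever $\Re x\ge-R$, some image $f^n(D(x,\delta))$ with $n\le n_0$ contains a disk of radius $4$.
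\end{lem}

\begin{proof}
Let $x\notin\Gamma$ have period $p$. Its cycle avoids $X$, since otherwise $c_p\in X$. So for large $n$ the map $f^p:Y_{n+p}(x)\to Y:=Y_n(x)$ is an isomorphism. If $x$ is not repelling, the Schwarz Lemma shows that $f^p$ is an automorphism of $Y$ fixing $x$. Then $\partial Y$ is invariant under $f^p$, so $Y$ touches $\Gamma$ and contains the germ of a sector at a repelling point. The iterates of $(f^{pq}|_Y)^{-1}$ push points of this sector to $\partial Y$, which is impossible for an isometry with a fixed point.

As $f$ has no wandering or Baker domains \cite{EL}, its Julia set is $\C$. Hence the images of any disk eventually cover any given compact subset of $\C\setminus\{c\}$. This gives the second statement. For the last one, take $n=1$ if $\Re x$ is large. The remaining $x$ range over a compact set modulo $2\pi i$.
\end{proof}

\section{Shrinking of hyperbolic balls in puzzle pieces}\label{sec:shrink}

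The goal of this section is the following theorem, which takes the place of a priori bounds for moduli.

\begin{thm}[Shrinking of balls of polynomial radius]\label{shrink}
For every $\kappa>0$,
\[
\sup\{|y-c|:\ y\in V_k,\ d_{V_k}(c,y)\le k^\kappa\}\to0\quad\text{as }k\to\infty.
\]
\end{thm}

We begin with two general facts. The first one is \cite[Lemma 2.3]{Ye}.

\begin{lem}[Area added by punctures]\label{area}
If $U$ is a hyperbolic open set and $E\subset U$ is finite, then
\[
\int_U(\rho_{U\setminus E}^2-\rho_U^2)\le2\pi\,\#E.
\]
\end{lem}

When the complement of $U$ is finite, this is the Gauss--Bonnet formula. The general case follows by approximating the complement by finite sets and applying Fatou's Lemma.

\begin{lem}[From area to length]\label{length}
Let $S$ be a hyperbolic open set and let $L\subset S$ be a simply connected domain. Suppose that $\rho_S^2\le\eps^2\rho_L^2+h$ on $L$, where $\eps\le1$, $h\ge0$ and $\int_Lh\le4\pi$. Then a geodesic arc of $L$ of length $R$ has length at most $2\eps R+5\sqrt R$ in $S$.
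\end{lem}

\begin{proof}
Uniformize $L$ by a map $\phi$ from the strip $\{|\Im z|<\pi/2\}$ so that the arc is $\phi([0,R])$. Let $u=(\rho_S\circ\phi)|\phi'|$. Then $\log u$ is subharmonic, and hence so is $u^2$. Apply the mean value inequality on the disks $D(t,1)$ and integrate in $t$. With $Q=[-1,R+1]\times[-1,1]$, this gives
\[
\int_0^Ru(t)^2\,dt\le\frac2\pi\int_Qu^2\le4\pi+4\eps^2(R+2),
\]
because the hyperbolic area of $Q$ in the strip is $2(R+2)\tan1$. By the Cauchy--Schwarz inequality, $\big(\int_0^Ru\big)^2\le4\eps^2R^2+25R$.
\end{proof}

Next we show that deep pieces along the singular orbit are thin in $\Omega$, uniformly up to $\Gamma$ and up to infinity.

\begin{lem}[Deep pieces are thin]\label{thin}
Let $\eps\in(0,1)$. If $d$ is large, $d\le i\le2d$ and $L=Y_{8B^2d}(c_i)$, then $\rho_\Omega\le\eps\rho_L$ on $L$.
\end{lem}

\begin{proof}
Suppose that this fails at $x\in L$. Let $w$ be a point of $\Gamma$ nearest to $x$ and let $\delta=|x-w|$. Then $D:=D(x,\eps\delta/4)\subset L$.

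Put $\delta_j=\delta|(f^j)'(w)|$, and let $n\ge0$ be the first time at which $\delta_n\ge\eta_1$, where $\eta_1$ is a small constant. By \eqref{expGamma}, $\sum_{j<n}\delta_j\le C\eta_1$. We have $(f^j)'(z)=\exp(z_0+\dots+z_{j-1})$. So if $\eta_1$ is small enough, induction on $j$ shows that for all $z\in D(w,2\delta)$
\[
\Big|\log\frac{(f^j)'(z)}{(f^j)'(w)}\Big|\le\frac1{10}\quad(j\le n),\qquad |z_j-w_j|\le3\delta_j\le\eta\quad(j<n).
\]
By Lemma~\ref{sep}, the piece $Y_{2Bd}(x)=Y_{2Bd}(c_i)$ does not touch $\Gamma$. Lemma~\ref{follow}, applied to the segment $[x,w]$, therefore gives $n\le2Bd+m_0$.

The set $f^n(D)$ contains the disk about $x_n$ of radius $\eps\delta_n/8\ge\eps\eta_1/8$, and $|x_n-w_n|\le2\delta_n$. So either this radius is at least $4$, or $\Re x_n$ is bounded below in terms of $\eps$. The image of a disk of radius $4$ contains a circle around $c$. By Lemma~\ref{blow}, if $d$ is large, there is $j$ with $1\le j\le3Bd$ such that $f^j(D)$ contains such a circle.

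Now $f^j(D)$ lies in the simply connected piece $Y_{5B^2d}(c_{i+j})$, so this piece contains $c$. Since $1\le i+j\le5Bd$, this contradicts Lemma~\ref{sep}.
\end{proof}

\begin{prop}[Contraction of long distances]\label{contract}
Let $K=10B^2$ and $\eps\in(0,1)$. For all large $d$ and all $x,y\in V_{Kd}$,
\[
d_{V_d}(x,y)\le3\eps\,d_{V_{Kd}}(x,y)+7/\eps.
\]
\end{prop}

\begin{proof}
Let $E=\{c_0,\dots,c_{2d-1}\}$ and $h=\rho_{\Omega\setminus E}^2-\rho_\Omega^2\ge0$. By Lemma~\ref{area}, $\int_\Omega h\le4\pi d$. The pieces $Y_{8B^2d}(c_i)$ with $d\le i\le2d$ are disjoint, so one of them, say $L=Y_{8B^2d}(c_i)$, satisfies $\int_Lh\le4\pi$.

Let $S=\Omega\setminus\{c_0,\dots,c_{i-1}\}$. Then $L\subset S$ by Lemma~\ref{sep}. By Lemma~\ref{thin},
\[
\rho_S^2\le\rho_\Omega^2+h\le\eps^2\rho_L^2+h\quad\text{on }L.
\]
The map $f^i$ is a covering over $S$. In particular it maps $V_{8B^2d+i}\supset V_{Kd}$ isomorphically onto $L$. So the geodesic of $L$ from $x_i$ to $y_i$ has length $R\le d_{V_{Kd}}(x,y)$. By Lemma~\ref{length}, its length in $S$ is at most $2\eps R+5\sqrt R\le3\eps R+7/\eps$.

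The lift of this geodesic joins $x$ to $y$ and has the same length in the component of $f^{-i}(S)$ which contains it. This component lies in $V_i\subset V_d$, and the Schwarz Lemma finishes the proof.
\end{proof}

The point of the proposition is that $K$ does not depend on $\eps$.

\begin{proof}[Proof of Theorem~\ref{shrink}]
Take $3\eps=K^{-\kappa-1}$ and fix a large $d$. Given $k\ge d$, let $n$ be maximal with $K^nd\le k$. If $d_{V_k}(c,y)\le k^\kappa$, then $n$ applications of Proposition~\ref{contract} give
\[
d_{V_d}(c,y)\le K^{-n(\kappa+1)}(K^{n+1}d)^\kappa+14/\eps.
\]
For large $k$ this is at most $1+14/\eps$. By \eqref{koebe}, $|y-c|\le C(\eps)\dist(c,\partial V_d)$. The right side is arbitrarily small for large $d$, by Lemma~\ref{blow}.
\end{proof}

\section{Accessibility for exponential parameters with Diophantine combinatorics}

To apply Theorem~\ref{shrink} to a point $y\in X$, we need to bound its orbit. The point $y_n$ could be far from $c_n$ for three reasons: the fiber of $c_{n+1}$ could spiral around $c$, it could pass very close to $c$, or $y$ could be escaping faster than $c$. We treat these in turn.

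\subsection{Bounds on imaginary parts}\label{sec:im}

For a piecewise $C^2$ regular curve $\gamma$, let $\tau(\gamma)$ be the total variation of $\arg\gamma'$, including the angles at corners. The next lemma is a variant of an estimate in \cite[Section 4]{FS}.

\begin{lem}[Curvature under pullback]\label{curv}
Let $\gamma$ avoid $c$ and let $\tilde\gamma=\log(\gamma-c)$ be a lift under $f$. Then the total variation of $\Im\tilde\gamma$ is at most $\tau(\gamma)+\pi$, and $\tau(\tilde\gamma)+\pi\le2(\tau(\gamma)+\pi)$.
\end{lem}

\begin{proof}
Let $\theta=\arg\gamma'$ and $\varphi=\arg(\gamma-c)=\Im\tilde\gamma$. Then $\varphi'$ has the sign of $\sin(\theta-\varphi)$. Hence the function $H=\dist(\theta-\varphi,2\pi\Z)\in[0,\pi]$ satisfies $H'\le|\theta'|-|\varphi'|$ almost everywhere. At a corner it jumps by at most the angle. Integrating gives the first claim. The second follows because $\arg\tilde\gamma'=\theta-\varphi$.
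\end{proof}

The \emph{height} of a set is the supremum of $|\Im z-\Im z'|$ over pairs of its points.

\begin{lem}[Heights of pieces]\label{height}
There is $C$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item[(a)] If $N\ge Cn$, $x\notin\Gamma_N$ and $f(x)\notin V_n$, then $Y_N(x)$ has height at most $e^{Cn}$.
\item[(b)] For some $m\in[n,Cn]$, the boundary of $V_m$ contains a ray whose address satisfies $|2\pi s_j-\Im c_j|\le e^{Cn}$ for $j<m$ and $|s_j|\le C$ for $j\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{sep} and \eqref{Delta}, there is $m\in[n,n+Bn+m_0]$ with $c_m\notin\Delta$. We construct a curve $\beta$ from $c_m$ to infinity. It goes straight to a nearest point of $\Gamma\cup\partial\Delta$, follows $\partial\Delta$ if necessary until it meets $\Gamma$, and then follows a ray to infinity. We bend the first segment slightly at one point so that $\beta$ avoids $c_0,\dots,c_{m-1}$. The curve meets the ray outside $\Delta$, so at a potential which is bounded below. By Theorem~\ref{rays}(3), $\tau(\beta)\le\tau_0$ for a constant $\tau_0$.

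Let $\gamma$ be the lift of $\beta$ under $f^m$ which starts at $c$. It does not return to $c$, it lies in $V_m\cup\Gamma_m$, and it ends along a ray in $\partial V_m$. By Lemma~\ref{curv}, $\tau(f^j\circ\gamma)+\pi\le H:=2^m(\tau_0+\pi)$ for $0\le j\le m$. Thus for $j<m$ the imaginary part varies by at most $H$ along $f^j\circ\gamma$. This curve starts at $c_j$, and its imaginary part tends to $2\pi s_j$. This proves (b).

The preimage of $\gamma$ under $f$ consists of the $2\pi i\Z$-translates of a curve of height at most $H$, along which the real part runs from $-\infty$ to $+\infty$. A connected set avoiding all these curves has height at most $H+2\pi$. If $N>m$ and $f(x)\notin V_n$, then $Y_N(x)$ avoids them. This proves (a).
\end{proof}

Recall that $c_{j+1}\notin V_{B(j+1)}$. So there is a constant $C_0\ge100+|c|$ such that
\begin{equation}\label{hc}
Y_N(c_j)\text{ has height at most }e^{C_0(j+1)}\quad\text{for all }N\ge C_0(j+1).
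\end{equation}
In particular,
\begin{equation}\label{im}
|\Im y_j-\Im c_j|\le e^{C_0(j+1)}\qquad(y\in X,\ j\ge0).
\end{equation}

\begin{prop}\label{exists}
The singular fiber $X$ contains a dynamic ray.
\end{prop}

\begin{proof}
Let $\s^n$ and $m=m(n)$ be given by Lemma~\ref{height}(b). If $m-j\ge C_0(j+1)$, then \eqref{hc} gives $|2\pi s^n_j-\Im c_j|\le e^{C_0(j+1)}$. For the other $j<m$ we have $n\le(C_0+1)(j+1)$, and we use the bound in (b). Altogether,
\[
2\pi|s^n_j|\le|c_j|+e^{C(j+1)}\quad\text{for all }n,j.
\]
So a subsequence of $(\s^n)$ converges to an address $\s$, and Theorem~\ref{rays}(4) applies. For large $t$ we get $g_\s(t)\in\bigcap\ov{V_n}=X$. The ray $g_\s$ meets every $V_n$, so it is contained in $X$.
\end{proof}

\subsection{Bounds on real parts}\label{sec:re}

From now on the singular orbit is slow. Set
\[
M_n:=\max(1,|c_0|,\dots,|c_n|),\qquad \Lambda_n:=C_0(n+1)+\log M_n.
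\]
For $j<n$ we have $|f'|\le e|c_{j+1}-c|\le e^{\Lambda_n}$ on $D(c_j,1)$. Hence, for $0<\theta\le1$,
\begin{equation}\label{shadow}
|x-c|\le\theta e^{-\Lambda_n^2}\quad\Longrightarrow\quad|x_j-c_j|\le\theta\quad(0\le j\le n).
\end{equation}
As in \cite{BR}, this limits how far to the left the singular orbit can go:
\begin{equation}\label{left}
\Re c_n\ge-\Lambda_n^2-1.
\end{equation}
Indeed, otherwise $f^{n+1}$ maps $D(c,e^{-\Lambda_n^2})$ compactly into itself, and $f$ has an attracting cycle.

Call $n$ a \emph{record} if $|c_n|=M_n\ge e^{2C_0(n+1)}$. Call it a \emph{vertical record} if in addition $|\Im c_n|\ge|c_n|/2$.

\begin{lem}[Records]\label{records}
If $n$ is a record which is not vertical, then $|c_{n+1}|\ge e^{|c_n|/2}$ and $n+1$ is a record. Every run of consecutive records reaches a vertical record.
\end{lem}

\begin{proof}
At a record, $\Lambda_n\le\frac32\log|c_n|$, so $\Re c_n>-|c_n|/2$ by \eqref{left}. If the record is not vertical, it follows that $\Re c_n\ge\frac34|c_n|$. This gives the first claim. An infinite run of non-vertical records starting at $n$ would give $|c_j|\ge F^{j-n}(1)$ for all $j\ge n$, and the orbit would not be slow.
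\end{proof}

The next lemma extends \eqref{left} to the whole singular fiber. It rules out the close approaches to $c$ which produce the non-landing rays of \cite{Re2}.

\begin{lem}[Excursions to the left]\label{tongue}
There is $C_1$ such that $\Re y_n\ge-C_1\Lambda_n^2$ for all $y\in X$ and $n\ge0$.
\end{lem}

\begin{proof}
Let $p=n+1$ and suppose that $|y_p-c|<\exp(-C_1\Lambda_n^2)$, where $C_1$ is large. Put
\[
T=(B+B^2+m_0)p,\qquad Q=M_ne^{6C_0T}.
\]
If $j\le T$ and $M_j\le Q$, then $\Lambda_j\le C\Lambda_n$. So by \eqref{shadow}, every point of the segment $[c,y_p]$ stays within $\eta/2$ of the singular orbit up to any such time $j$.

We first show that $M_T\le Q$. Otherwise let $m\le T$ be the first time with $|c_m|>Q$; it is a record. For $j<m$ we have $|y_{p+j}-c_j|\le1$, and so by \eqref{im}
\[
|\Im c_{p+j}-\Im c_j|\le1+e^{2C_0T}.
\]
Adding up at most $T$ such steps, we find $|\Im c_j|<Q/2$ for all $j<p+m$. Hence the first vertical record $k\ge m$ satisfies $k\ge p+m$. By Lemma~\ref{records}, $|c_{j+1}|\ge e^{|c_j|/2}$ for $m\le j<k$.

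Since $|y_{p+m-1}-c_{m-1}|\le1$, we have $|y_{p+m}|\le4|c_m|\le|c_{p+m}|/4$. The inequality $|y_j|\le|c_j|/4$ persists up to $j=k$, because it implies
\[
|y_{j+1}|\le e^{|c_j|/4}+|c|\le|c_{j+1}|/4\qquad(p+m\le j<k).
\]
As $k$ is a vertical record, $|\Im y_k-\Im c_k|\ge|c_k|/4>e^{C_0(k+1)}$. This contradicts \eqref{im}.

So the segment $[c,y_p]$ stays within $\eta/2$ of the singular orbit up to time $T$. Since $y_p\in Y_{Bp}(c_p)\ne V_{Bp}$, the segment contains a point $v\in\Gamma_{Bp}$. The arc $f^{Bp}([c,v])$ joins $c_{Bp}$ to $\Gamma$ and satisfies the hypothesis of Lemma~\ref{follow} with $N=B^2p$. Thus $Y_{B^2p}(c_{Bp})$ touches $\Gamma$, contradicting Lemma~\ref{sep}.
\end{proof}

Let $C_2\ge2$ be a large constant. We say that $y\in X$ is \emph{ahead at time $n$} if
\[
\Re y_n\ge\max(0,\Re c_n)+C_2\Lambda_n.
\]

\begin{lem}[Head start]\label{ahead}
If $C_2$ is large and $y\in X$ is ahead at time $n$, then it is ahead at all later times, and $\Re y_j\ge F^{j-n}(1)$ for $j\ge n$. In particular $y$ escapes, and if $y=g_\s(t)$ then $F^n(t)\ge1$.
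\end{lem}

\begin{proof}
Let $P=\max(1,|c_{n+1}-c|)$. Then $|y_{n+1}-c|=e^{\Re y_n}\ge Pe^{C_2\Lambda_n}$, and $\Lambda_{n+1}\le3\Lambda_n+\log P$. By \eqref{im} and Lemma~\ref{tongue}, each of the numbers
\[
|c|,\quad|c_{n+1}|,\quad\Lambda_{n+1},\quad|\Im y_{n+1}|,\quad-\Re y_{n+1}
\]
is at most $CPe^{2\Lambda_n}$, with $C$ independent of $C_2$. For large $C_2$ it follows that
\[
\Re y_{n+1}\ge\tfrac12e^{\Re y_n}\ge|c_{n+1}|+C_2\Lambda_{n+1}.
\]
So $y$ is ahead at time $n+1$, and $\Re y_{n+1}-1\ge F(\Re y_n-1)$. The lemma follows by induction and Theorem~\ref{rays}(1).
\end{proof}

Let $X_n$ be the set of points of $X$ which are not ahead at time $n$. These sets decrease with $n$. By Lemma~\ref{tongue},
\begin{equation}\label{re}
|\Re y_j|\le M_n+C\Lambda_n^2\qquad(y\in X_n,\ 0\le j\le n).
\end{equation}

\subsection{Bounds on hyperbolic distances}\label{sec:dist}

We now convert bounds on orbits into bounds on hyperbolic distances. Let $\phi:\D\to V_n$ be a Riemann map with $\phi(0)=c$. Then $\zeta=\log(\phi^{-1}\circ f)$ maps $f^{-1}(V_n)$ conformally onto the left half plane. Koebe's theorem gives $\big|\log\frac{\phi(w)-c}{\phi'(0)w}\big|\le Cd_\D(0,w)$. So for a suitable branch of $\log\phi'(0)$,
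\begin{equation}\label{zeta}
|x-\zeta(x)-\log\phi'(0)|\le Cu\quad\text{and}\quad|\Re\zeta(x)|\ge e^{-u},\qquad\text{where }u=d_{V_n}(c,f(x)).
\end{equation}
The distance between $\zeta$ and $\zeta'$ in the half plane is at most $2\log\big(1+|\zeta-\zeta'|/\sqrt{\Re\zeta\Re\zeta'}\big)$. Consequently, if $f(x)$ and $f(x')$ are both within distance $u$ of $c$ in $V_n$, then
\begin{equation}\label{pass}
d_{f^{-1}(V_n)}(x,x')\le C\big(u+\log(2+|x-x'|)\big).
\end{equation}
Thus the infinite degree of the covering costs only a logarithmic term.

Choose a base point different from $c$ in each piece of depth zero. For $x\in\Omega$, let $\Phi(x)$ be the hyperbolic distance in $Y_0(x)$ from $x$ to the base point.

\begin{lem}[Distances at depth zero]\label{top}
Let $N$ be large. Suppose that $x\notin\Gamma_{2N}$, that $Y_N(x)$ does not touch $\Gamma$, and that $|x_j|\le\exp(N^4)$ for $0\le j\le2N$. Then $\Phi(x)\le CN^5$.
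\end{lem}

\begin{proof}
First, for each fixed $\eta_2>0$ we have
\begin{equation}\label{far}
\Phi(z)\le C(\eta_2)\big(\log(2+|z|)+\max(0,\Re z)\big)\quad\text{whenever }\dist(z,\Gamma)\ge\eta_2.
\end{equation}
Indeed, outside a half-strip containing a neighborhood of $\Gamma$, the function $\Phi$ grows logarithmically. Inside it and far to the right, $\Gamma$ is close to finitely many horizontal lines. There we can move from $z$ horizontally to a fixed compact subset of $\Omega$ while keeping distance $\eta_2/2$ from $\Gamma$.

Second, for $z\notin\Gamma_1$ we have
\begin{equation}\label{step}
\Phi(z)\le\Phi(z_1)+C\log\big(2+|z|+\Phi(z_1)\big).
\end{equation}
To see this, we join $z$ within $Y_1(z)$ to a preimage $b$ of a base point. If $z_1\notin V_0$, we lift the geodesic from $z_1$ to the base point. The lift has hyperbolic length $\Phi(z_1)$ and Euclidean length at most $2\Phi(z_1)$. If $z_1\in V_0$, we use the coordinate $\zeta$, in which the preimages of the base point are equally spaced on a vertical line. We move horizontally to this line and then to the nearest preimage. By \eqref{zeta}, the length of this path is at most
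\[
\big|\log|\Re\zeta(z)|\big|+C\le\Phi(z_1)+C\log(2+|z|).
\]
In both cases $|b|\le C(1+|z|+\Phi(z_1))$. The preimages of the base points have bounded real parts and a definite distance from $\Gamma$. So \eqref{far} applies to $b$, and \eqref{step} follows.

Finally, we find a time $n<2N$ with $\dist(x_n,\Gamma)\ge\eta_2$, for a suitable constant $\eta_2$. By \eqref{Delta}, the orbit is outside $\Delta$ at some time not exceeding $N+m_0$. Fix a large $R$. If $\eta_2$ is small, a point outside $\Delta$ and within $\eta_2$ of $\Gamma$ reaches $\{\Re z\ge R\}$ in a bounded number of steps. From then on, $\Re x_{j+1}\ge\frac12e^{\Re x_j}$ for as long as the orbit remains within $\eta_2$ of $\Gamma$. Because of the bound on $|x_j|$, this cannot last until time $2N-1$.

For this $n$ we have $\Re x_n=\log|x_{n+1}-c|\le CN^4$, so $\Phi(x_n)\le CN^4$ by \eqref{far}. Going backwards with \eqref{step}, each of the $n$ steps adds at most $CN^4$.
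\end{proof}

\begin{prop}[Polynomial bound]\label{poly}
There is $\kappa$ such that the following holds for all large $n$, with $k=\lfloor n/(3B)\rfloor$. If $y\in V_n$ and $|y_j|,|c_j|\le\exp(2n^3)$ for $0\le j\le n$, then $d_{V_k}(c,y)\le k^\kappa$.
\end{prop}

\begin{proof}
For $0\le l\le k$, let $u_l$ be the hyperbolic diameter in $Y_l(c_{k-l})$ of the finite set
\[
Z_l:=\{y_{k-l},c_0,\dots,c_{k-l}\}\cap Y_l(c_{k-l}).
\]
Then $u_k=d_{V_k}(c,y)$ and $f(Z_{l+1})\subset Z_l$. By Lemma~\ref{sep}, we may apply Lemma~\ref{top} with $N=Bk$ to every point of $Z_0$. So $u_0\le Ck^5$.

If $c_{k-l}\notin V_l$, then $f:Y_{l+1}(c_{k-l-1})\to Y_l(c_{k-l})$ is an isometry, and $u_{l+1}\le u_l$. If $c_{k-l}\in V_l$, then $c\in Z_l$, and \eqref{pass} gives $u_{l+1}\le C(u_l+k^3)$.

It remains to count the indices $l<k$ of the second kind. Let $l<l'$ be two of them. Applying $f^{l'-l}$ to $c_{k-l'}\in V_{l'}$ shows that $c_{k-l}\in Y_l(c_{l'-l})$. Hence $Y_l(c_{l'-l})=V_l$, and Lemma~\ref{sep} gives $l<B(l'-l)$. So $l'>(1+1/B)l$, and there are at most $C\log k$ such indices. Therefore $u_k\le C^{C\log k}k^5$, which is bounded by a power of $k$.
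\end{proof}

\subsection{Proof of the accessibility theorems}\label{sec:proofs}

\begin{prop}\label{core}
We have $\sup_{y\in X_n}|y-c|\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
The sets $X_n$ decrease, so it is enough to prove this along a subsequence.

Suppose first that $\Lambda_n\le n^3$ for infinitely many $n$. For such $n$, \eqref{im} and \eqref{re} give $|y_j|,|c_j|\le Ce^{\Lambda_n}\le\exp(2n^3)$ for all $y\in X_n$ and $j\le n$, once $n$ is large. The claim follows from Proposition~\ref{poly} and Theorem~\ref{shrink}.

Otherwise $\log M_n\ge n^3/2$ for all large $n$. Then there are infinitely many records $n$ with $M_n\ge10M_{n-1}$. By Lemma~\ref{records}, there are infinitely many vertical records with the same property. Let $n$ be one of them, and assume for definiteness that $\Im c_n\ge M_n/2$.

The half plane $\Pi=\{\Im z>M_n/10\}$ contains no singular value of $f^n$. So there is a branch $\psi$ of $f^{-n}$ on $\Pi$ with $\psi(c_n)=c$. By \eqref{hc}, all sufficiently deep pieces around $c_n$ lie in $\{M_n/4<\Im z<2M_n\}$. Hence $y=\psi(y_n)$ for all $y\in X$. If $y\in X_n$, then also $|\Re y_n|\le CM_n$ by \eqref{re}, and so $d_\Pi(y_n,c_n)\le C$. By \eqref{koebe},
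\[
|y-c|\le C\dist(c,\partial\psi(\Pi)).
\]
Since $f^n$ is injective on $\psi(\Pi)$, the right side tends to zero by Lemma~\ref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{exists}, $X$ contains a ray. Let $g_\s$ be any ray in $X$. By \eqref{im}, $2\pi|s_j|\le|c_j|+e^{C_0(j+1)}$. As the singular orbit is slow, $t_\s=0$. By Lemma~\ref{ahead}, $g_\s(t)\in X_n$ whenever $F^n(t)<1$. So $g_\s$ lands at $c$ by Proposition~\ref{core}. Conversely, a ray landing at $c$ meets every $V_n$, so it lies in $X$.

Now let $y\in X\setminus\{c\}$. By Proposition~\ref{core}, $y$ is ahead at some time, so it escapes. By Theorem~\ref{rays}(2), it lies on a ray or is the landing point of a ray. This ray meets every $V_n$, so it lies in $X$ and lands at $c$. Since $y\ne c$, the point $y$ lies on the ray.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $x\ne c$ have bounded orbit. If $x\in\Gamma_n$ for some $n$, then $x$ is accessible, so we assume that this is not the case. The closure $Z$ of the orbit contains no escaping points. It does not contain $c$, because real parts are bounded below on the orbit. By Theorem A, $Z\cap X=\emptyset$, and so $Z\cap\ov{V_m}=\emptyset$ for some $m$.

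Fix $n$ much larger than $m$. The maps $f^j:Y_{n+j}(x)\to Y_n(x_j)$ are isomorphisms. There are only finitely many pieces $Y_n(x_j)$. Their images avoid $V_m$, so by Lemma~\ref{height}(a) they lie in a common horizontal half-strip $\Sigma$ extending to the right.

We claim that for some $l$ there are infinitely many $j$ such that $Y_l(x_j)$ does not touch $\Gamma$. The number of pieces of a given depth which touch $\Gamma$ is bounded and non-decreasing in the depth. So we can choose $l>n$ such that each touching piece of depth at least $l-1$ contains exactly one touching piece of each greater depth.

Suppose that $Y_l(x_j)$ touches $\Gamma$ for all large $j$. The touching piece of depth $l+1$ in $Y_l(x_j)$ is then mapped onto $Y_l(x_{j+1})$, so by injectivity it equals $Y_{l+1}(x_j)$. By induction, for large $j$ all pieces around $x_j$ touch $\Gamma$. They therefore contain the germ of one and the same sector, at a landing point $\alpha$. It follows that the inverse $\psi$ of $f^q$ on $Y_{l+q}(x_j)$ is a self-map of $Y=Y_l(x_j)$, and that $\psi^i\to\alpha$ locally uniformly in $Y$. Since $\psi^i(x_{j+iq})=x_j$, the points $x_{j+iq}$ do not accumulate in $Y$. So they accumulate only on $Z\cap\Gamma_l$, which consists of preimages of landing points. The orbit of $x$ then converges to a repelling cycle without hitting it, which is impossible. This proves the claim.

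By the claim, there is an infinite set $J$ of times $j$ with $\ov{Y_{n+l}(x_j)}\subset Y_n(x_j)$. Choose a ray in the boundary of each of the finitely many pieces $Y_n(x_j)$, and pull it back to the boundary of $Y_{n+j}(x)$. The first $j$ images of the pulled back ray lie in $\ov\Sigma$, so the addresses obtained in this way are uniformly bounded. Let $\s$ be a limit of them. By Theorem~\ref{rays}(4), $g_\s$ meets every $\ov{Y_N(x)}$. Since $J$ is infinite, $g_\s$ is contained in every $Y_N(x)$.

A point whose orbit stays in $\Sigma$ and whose real part is large escapes like the iterates of $F$. So there is $R>\max_Z\Re z$ such that $\Re f^j(g_\s(t))\le R$ whenever $F^j(t)\le1$. For such $t$ and for $j\in J$, both $x_j$ and $f^j(g_\s(t))$ lie in
\[
\ov{Y_{n+l}(x_j)}\cap\{\Re z\le R\}.
\]
This is a compact subset of $Y_n(x_j)$, and only finitely many such sets occur. Hence the distance between $x$ and $g_\s(t)$ in $Y_{n+j}(x)$ is uniformly bounded. By \eqref{koebe} and Lemma~\ref{blow}, $g_\s$ lands at $x$.
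\end{proof}

\subsection{Examples in parabolic wakes}\label{sec:wakes}

We use the following facts about the parameter plane. For each address $\s$, the parameters for which $c\in g_\s$ form a curve $G_\s$, the parameter ray. Both dynamic and parameter rays are ordered vertically according to the lexicographic order of their addresses \cite{FS}. Every parameter ray has a finite accumulation point which lies on no parameter ray \cite[Section 3]{RS}.

The wake $\mathcal W$ of a hyperbolic component of period greater than one is bounded by two parameter rays with periodic addresses $\mathbf u<\mathbf v$ and their common landing point. For $c\in\mathcal W$ the dynamic rays $g_{\mathbf u}$ and $g_{\mathbf v}$ land together at a repelling periodic point, and the forward orbit $\Gamma$ of this ray pair moves holomorphically over $\mathcal W$. The wakes of the components bifurcating from the given one are called subwakes, and their closures lie in $\mathcal W$. See \cite[Section 4]{Re1} and \cite{Be}.

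For an address $\s$, put $\omega_j=1$ if $\mathbf u<\sigma^j\s<\mathbf v$, and $\omega_j=0$ otherwise. This records on which side of the ray pair $g_{\sigma^j\s}$ lies.

\begin{prop}[Realization of addresses]\label{realization}
Let $\s$ be a bounded address such that $G_\s$ lies in a subwake of $\mathcal W$. Suppose that, for some $A$ and all $n\ge1$, the words $\omega_j\dots\omega_{j+An}$ with $0\le j\le n$ are distinct. Let $c$ be an accumulation point of $G_\s$ which lies on no parameter ray. Then $e^z+c$ has Diophantine combinatorics, $|c_n|\le e^{C(n+1)}$ for all $n$, and $g_\s$ lands at $c$.
\end{prop}

\begin{proof}
We have $c\in\mathcal W$, and no $c_n$ lies on a ray. Suppose that $c_n$ is a landing point in $\Gamma$. For nearby parameters on $G_\s$, the singular orbit then stays near the repelling cycle from time $n$ on, for an arbitrarily long time. During this time it moves periodically through the sectors. So $\omega$ is eventually periodic, contrary to the hypothesis. Thus the singular orbit avoids $\Gamma$.

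The address $\s$ is not eventually periodic, so $g_\s$ lies in a piece of each depth $n$. If this piece were not $V_n$, then a pair of rays in $\Gamma_n$ with a common landing point would separate $g_\s$ from $c$. The separation of $c$ from a tail of $g_\s$ would persist for nearby parameters, which is impossible on $G_\s$. So $g_\s\subset V_n$ for all $n$. Hence $\omega$ is also the itinerary of $c$ with respect to the ray pair, and the combinatorics is Diophantine.

By \eqref{im}, $|\Im c_n|\le C+e^{C_0(n+1)}$. As $c$ does not lie on a ray, Theorem~\ref{rays}(2) shows that the singular orbit is slow. So $g_\s$ lands at $c$, by the proof of Theorem A. The bound on imaginary parts allows only finitely many vertical records. By Lemma~\ref{records} there are then only finitely many records, which gives the bound on $|c_n|$.
\end{proof}

\begin{proof}[Proof of Corollary C]
We may assume that the component has period greater than one. Choose a finite word $w$ such that all addresses beginning with $w$ lie between the two addresses bounding some subwake. Let $b$ be an integer larger than all entries of $\mathbf u$ and $\mathbf v$, and let $m$ be larger than the length of $w$. Let $\theta_1\theta_2\ldots=01001010\ldots$ be the Fibonacci word, which is linearly recurrent and contains no fourth power. The address
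\[
\s=w\,b^{m+\theta_1}\,w\,b^{m+\theta_2}\,w\,b^{m+\theta_3}\ldots
\]
is bounded and linearly recurrent.

The comparison of a shift of $\s$ with $\mathbf u$ or $\mathbf v$ is decided at the latest by the first entry equal to $b$. Hence
\[
\omega=w'\,0^{m+\theta_1}\,w'\,0^{m+\theta_2}\ldots,
\]
where $w'$ is a fixed word which begins with $1$ and has the same length as $w$. The later copies of $w'$ begin exactly at the symbols $1$ which are preceded by $m$ zeros. A sufficiently high power in $\omega$ would therefore give a fourth power in the Fibonacci word. So Proposition~\ref{realization} applies with a large $A$, and it gives $c\in\mathcal W$ for which $g_\s$ lands at $c$.

It remains to check that $c$ is recurrent. For each $n$ there is $j$ with $1\le j\le Cn$ such that $\s$ and $\sigma^j\s$ have the same first $2n$ entries. Any address between them also begins with these entries. For large $n$, such an address does not belong to a ray in $\Gamma_n$, because $s_n\dots s_{2n-1}$ contains $b$. Hence $g_{\sigma^j\s}\subset V_n$, and so $c_j\in V_n$. By the bound on the singular orbit, Proposition~\ref{poly} applies to $y=c_j$. Theorem~\ref{shrink} now shows that these points $c_j$ tend to $c$ as $n\to\infty$.
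\end{proof}

\end{document}
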